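\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\newcommand\cs{C^{*}}
\newcommand\cc{C_{c}}
\newcommand\go{G^{(0)}}
\newcommand\C{\mathbf{C}}
\newcommand\T{\mathbf{T}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\stabg{\operatorname{Stab}(G)}
\newcommand\stabgg{G\backslash\stabg}
\newcommand\stabggt{(\stabgg)^{\sim}}
\newcommand\primcsg{\Prim\cs(G)}
\newcommand\gugo{G\backslash\go}
\newcommand\set[1]{\{\,#1\,\}}
\newcommand\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
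  We give a short proof of the theorems of van Wyk and Williams on the
  primitive ideal space of the $\cs$-algebra of a groupoid with
  abelian isotropy.  One argument, based on the Schur test, covers
  both isotropy with jump discontinuities and groupoids that are
  proper modulo their isotropy.  It uses neither hypothesis, so their
  description holds for every amenable second countable locally
  compact Hausdorff groupoid with a Haar system and abelian isotropy.
\end{abstract}

\title[Abelian Isotropy and the Schur Test]{Primitive Ideals of
  Groupoid $\cs$-Algebras with Abelian Isotropy via the Schur Test}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

Let $G$ be a second countable locally compact Hausdorff groupoid with
a Haar system whose isotropy groups $G(u)$ are abelian.  A character
$\pi$ of $G(u)$ induces an irreducible representation of $\cs(G)$.
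Taking kernels gives a map $\kappa$ from the set $\stabg$ of pairs
$(u,\pi)$ to $\primcsg$, and $\kappa$ is onto when $G$ is amenable
\cite{IW09a,IW09b}.  The problem is to recover the Jacobson topology
from $\stabg$.  Williams did this for group actions whose stabilizers
lie in a single abelian subgroup \cite{Wil81}, and Goehle for
groupoids with continuously varying isotropy \cite{Goe12}.  Proper
actions, with stabilizers that need not be abelian, were treated by
Echterhoff and Emerson \cite{EE11} and by Neumann \cite{Neu11}.

Van Wyk and Williams \cite{vWW22} put a topology on $\stabg$ for which
$\kappa$ is continuous.  Their two main theorems show, for amenable
$G$, that $\kappa$ induces a homeomorphism of the quasi-orbit space
$\stabggt$ onto $\primcsg$ if the isotropy is continuous except for
jump discontinuities \cite[Theorem~7.3]{vWW22}, or if $G$ is proper
modulo its isotropy \cite[Theorem~9.8]{vWW22}.  Both proofs start from
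a continuous choice of subgroups of the isotropy groups.  This choice
is used to map the $\cs$-algebra of the bundle of all closed subgroups
into $M(\cs(G))$, and the pull-backs of the induced primitive ideals
are computed.  Convergent sequences of ideals are then lifted case by
case.  Christensen and Neshveyev \cite{CN24a} later obtained the
homeomorphism for all amenable \emph{\'etale} groupoids with abelian
isotropy, and went beyond abelian isotropy in \cite{CN24b}.  Their
treatment is elementary, but it is built on open bisections through
isotropy elements.  These need not exist for the groupoids in
\cite{vWW22}, so it does not give either of the two theorems in full.

Here we prove both theorems by one direct estimate.  An induced
representation acts by integral operators on an orbit.  Given
$(u,\pi)$, we average a function on $G$ against $\pi$ over a large
portion of $G(u)$.  This leaves a chosen matrix coefficient of
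$\Ind(u,\pi)$ unchanged, and it makes the function nearly equivariant
for $\pi$.  At a nearby unit, any character that is not close to $\pi$
then produces cancellation in the integral kernel, and the Schur test
turns this into a bound on the operator norm.  No subgroup algebra,
multiplier algebra, Morita equivalence or division into cases is
needed.  Nor is any assumption on how the isotropy varies, so we obtain
the general statement that van Wyk and Williams expected
(Theorem~\ref{thm-main}).  To our knowledge this statement is new for
groupoids that are not \'etale.

Some parts of the argument follow earlier work.  The proof of
continuity has the same outline as in \cite[\S4]{vWW22}: pass to a
limit of isotropy groups, and then use amenability as in
\cite[Theorem~5.1]{Gre69}.  The reduction to a statement about
closures of invariant sets is that of \cite[Lemma~1.4]{CN24a}, and our
Lemma~\ref{lem-base} is the analogue of \cite[Lemma~2.1]{CN24a}.
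Cutting down by functions on the unit space to isolate one isotropy
group is a device used for \'etale groupoids in \cite{CN22}.  Our
contribution is the proof of openness in Section~\ref{sec:open}.

In Section~\ref{sec:prelim} we fix notation and list the results that
we quote.  Section~\ref{sec:stab} describes the neighborhoods of a
point of $\stabg$.  In Section~\ref{sec:prim} we state the main
theorem and prove continuity, and in Section~\ref{sec:open} we
complete the proof.  The theorems of van Wyk and Williams are read off
in Section~\ref{sec:special}.  No result of \cite{vWW22} or
\cite{CN24a} is used.

\subsubsection*{Assumptions}

The groupoid $G$ is always second countable, locally compact and
Hausdorff, with abelian isotropy groups and a Haar system
$\{\lambda^{u}\}_{u\in\go}$.  In particular, the range map $r$ is
open.  Our general reference is \cite{Wil19}.  Results in
\cite{vWW22} and \cite{CN24a} are numbered as in the arXiv versions.

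\section{Preliminaries}
\label{sec:prelim}

We write $G_{u}=s^{-1}(u)$, $G^{u}=r^{-1}(u)$ and $[u]=r(G_{u})$, and
$G'=\bigcup_{u}G(u)$ for the closed subgroupoid of isotropy.  The
image of $\lambda^{u}$ under inversion is a right invariant measure
$\lambda_{u}$ on $G_{u}$.  Haar measure on $G(u)$ is written $dt$.

Let $\pi$ be a character of $G(u)$ and put $x=(u,\pi)$.  For
$\phi,\psi\in\cc(G_{u})$, $t\in G(u)$ and $f\in\cc(G)$, set
\begin{gather*}
  \langle\psi,\phi\rangle(t)=\int\overline{\psi(\gamma)}\phi(\gamma t)
  \,d\lambda_{u}(\gamma),\qquad
  (\phi\mid\psi)_{x}=\int_{G(u)}\langle\psi,\phi\rangle(t)\pi(t)\,dt,\\
  f\cdot\phi(\gamma)=\int f(\gamma\eta^{-1})\phi(\eta)\,d\lambda_{u}(\eta).
\end{gather*}
The induced representation $L_{x}=\Ind(u,\pi)$ of $\cs(G)$ acts on the
Hausdorff completion of $\cc(G_{u})$ for $(\cdot\mid\cdot)_{x}$ by
$L_{x}(f)\phi=f\cdot\phi$.\footnote{In \cite{vWW22}, $\Ind(u,\pi)$ is
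  defined on a space of functions $F(\gamma,H)$, where $H$ runs over
  the closed subgroups of $G$.  The map $F\mapsto F(\cdot\,,G(u))$
  identifies that representation with $L_{x}$.}  Rescaling $dt$ does
not change its equivalence class.  If $\phi$ and $\psi$ are extended
to elements of $\cc(G)$, then $\langle\psi,\phi\rangle$ and
$f\cdot\phi$ are restrictions of the convolutions $\psi^{*}*\phi$ and
$f*\phi$.

For $\gamma\in G_{u}$, put $\gamma\cdot x=(r(\gamma),\gamma\cdot\pi)$,
where $\gamma\cdot\pi(t)=\pi(\gamma^{-1}t\gamma)$.  The map
$\phi\mapsto\phi(\cdot\,\gamma)$ is a unitary equivalence between
$L_{x}$ and $L_{\gamma\cdot x}$.

We quote the following standard results.
\begin{itemize}
\item[(F1)] Each $L_{x}$ is irreducible \cite[Theorem~5]{IW09a}.  If
  $G$ is amenable, then every primitive ideal of $\cs(G)$ is the
  kernel of some $L_{x}$ \cite[Theorem~2.1]{IW09b}.

\item[(F2)] Suppose that $\gugo$ is $T_{0}$.  Then $G$ is amenable
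  \cite[Theorem~9.86]{Wil19}, $\cs(G)$ is GCR
  \cite[Theorem~1.4]{Cla07}, and each map $r:G_{u}\to[u]$ is open
  \cite[Theorem~2.27]{Wil19}.

\item[(F3)] Suppose that $u_{n}\to u$.  After passing to a
  subsequence, there are Haar measures $\beta_{n}$ on $G(u_{n})$, and
  a Haar measure $\beta$ on a closed subgroup $H$ of $G(u)$, such that
  $\int g\,d\beta_{n}\to\int g\,d\beta$ for all $g\in\cc(G)$.  This
  holds because the space of closed subgroups of $G$ is proper over
  $\go$ and carries a continuous choice of Haar measures \cite[\S3.4
  and Proposition~3.23]{Wil19}.

\item[(F4)] (Reiter's property \cite[Chapter~8]{RS00}.)  Let $S$ be a
  locally compact abelian group, $K\subset S$ compact and $\delta>0$.
  There is a nonnegative $a\in\cc(S)$ with $\int a=1$ and
  $\|a(t\,\cdot)-a\|_{1}<\delta$ for all $t\in K$.  Averaging $a$ with
  its reflection, we may assume that $a(t^{-1})=a(t)$.
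\end{itemize}

\section{$\stabg$}
\label{sec:stab}

As in \cite[\S3]{vWW22}, we give
$\stabg=\set{(u,\pi):u\in\go,\ \pi\in G(u)^{\wedge}}$ the topology
generated by the sets
\[
  \mathcal O(U,K,V)=\set{(v,\sigma):v\in U\text{ and }
    \sigma(K\cap G(v))\subset V},
\]
where $U\subset\go$ is open and precompact, $K\subset G'$ is compact,
and $V\subset\T$ is open.  The space $\stabggt$ is the quotient of the
orbit space $\stabgg$ in which points with the same closure are
identified.

\begin{lemma}\label{lem-base}
  Let $x=(u,\pi)\in\stabg$ and let $\tilde\pi:G\to\C$ be a continuous
  extension of $\pi$.  For a precompact open neighborhood $U$ of $u$,
  a compact $K\subset G'$ and $\eps>0$, let $N(U,K,\eps)$ be the set
  of $(v,\sigma)\in\stabg$ such that
  \[
    v\in U\quad\text{and}\quad|\sigma(t)-\tilde\pi(t)|<\eps
    \text{ for all }t\in K\cap G(v).
  \]
  These sets form a neighborhood basis at $x$.
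\end{lemma}

\begin{proof}
  Write $K$ as a finite union of compact sets $K_{j}$ such that
  $\tilde\pi(K_{j})$ lies in an open disc $B_{j}$ of radius $\eps/2$.
  Then
  $x\in\bigcap_{j}\mathcal O(U,K_{j},B_{j}\cap\T)\subset N(U,K,\eps)$.

  Conversely, let $x\in\mathcal O(U,K,V)$.  For small $\eps$, the
  compact set
  $K_{0}=\set{t\in K:\dist(\tilde\pi(t),\T\setminus V)\le\eps}$ misses
  $G(u)$.  Then $U\setminus r(K_{0})$ is an open neighborhood of $u$,
  and $N(U\setminus r(K_{0}),K,\eps)\subset\mathcal O(U,K,V)$.  Since
  the sets $N(U,K,\eps)$ are directed downward, this suffices.
\end{proof}

It follows that $\stabg$ is first countable, and that
$(u_{n},\pi_{n})\to(u,\pi)$ if and only if $u_{n}\to u$ and
\begin{equation}\label{eq:conv}
  \sup_{t\in K\cap G(u_{n})}|\pi_{n}(t)-\tilde\pi(t)|\to0
  \quad\text{for every compact $K\subset G'$}.
\end{equation}

\section{$\primcsg$}
\label{sec:prim}

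Define $\kappa:\stabg\to\primcsg$ by $\kappa(x)=\ker L_{x}$.  This map
is constant on orbits.

\begin{thm}\label{thm-main}
  Let $G$ be a second countable locally compact Hausdorff groupoid
  with a Haar system and abelian isotropy.  Then $\kappa$ is
  continuous and open onto its range, and it induces a homeomorphism
  of $\stabggt$ onto that range.  If $G$ is amenable, the range is
  $\primcsg$.
\end{thm}

\begin{cor}\label{cor-main}
  If in addition $\gugo$ is $T_{0}$, then $G$ is amenable, $\cs(G)$ is
  GCR, and $x\mapsto L_{x}$ induces a homeomorphism of $\stabgg$ onto
  $\cs(G)^{\wedge}$.
\end{cor}

The proofs are completed in the next section.  Let $A\subset\stabg$.
By the definition of the Jacobson topology,
$\kappa(x)\in\overline{\kappa(A)}$ if and only if $L_{x}$ factors
through $\bigoplus_{y\in A}L_{y}$, that is, if and only if
\begin{equation}\label{eq:weak}
  \|L_{x}(f)\|\le\sup_{y\in A}\|L_{y}(f)\|\quad\text{for all $f\in\cc(G)$.}
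\end{equation}
So we have to compare \eqref{eq:weak} with the condition
$x\in\overline A$.  We begin with the easier implication.

\begin{prop}\label{prop-cts}
  If $x\in\overline A$, then \eqref{eq:weak} holds.  Thus $\kappa$ is
  continuous.
\end{prop}

\begin{proof}
  Let $x=(u,\pi)$ and $S=G(u)$.  Fix $f$, and let $M$ be the
  right-hand side of \eqref{eq:weak}.  Choose
  $x_{n}=(u_{n},\pi_{n})\in A$ converging to $x$, and take
  $\beta_{n}$, $H$ and $\beta$ as in (F3).  For $\phi\in\cc(G_{u})$
  put
  \[
    Q(\phi)=\int_{H}\langle\phi,\phi\rangle(t)\pi(t)\,d\beta(t).
  \]
  Extend $\phi$ to an element of $\cc(G)$.  By \eqref{eq:conv} and
  (F3),
  \[
    (\phi\mid\phi)_{x_{n}}=\int_{G(u_{n})}(\phi^{*}*\phi)\,\pi_{n}
    \,d\beta_{n}\to Q(\phi).
  \]
  The same applies to $f*\phi$.  Since $\|L_{x_{n}}(f)\|\le M$, we get
  \begin{equation}\label{eq:Q}
    Q(f\cdot\phi)\le M^{2}Q(\phi)\quad\text{for all $\phi\in\cc(G_{u})$.}
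  \end{equation}

  It remains to replace $H$ by $S$.  For real $b\in\cc(S)$, put
  $\phi_{b}(\gamma)=\int_{S}\phi(\gamma t)\pi(t)b(t)\,dt$ and
  $B(tH)=\int_{H}b(tt')\,d\beta(t')$.  Every real $B\in\cc(S/H)$
  arises in this way.  We have $f\cdot\phi_{b}=(f\cdot\phi)_{b}$, and
  \begin{align*}
    Q(\phi_{b})
    &=\int_{H}\int_{S}\int_{S}
      \bigl(\langle\phi,\phi\rangle\pi\bigr)(t't_{1}t_{2}^{-1})
      \,b(t_{1})b(t_{2})\,dt_{1}\,dt_{2}\,d\beta(t')\\
    &=\int_{S}\langle\phi,\phi\rangle(t)\pi(t)
      \Bigl(\int_{S/H}B(t\theta)B(\theta)\,d\theta\Bigr)\,dt,
  \end{align*}
  where $d\theta$ is the quotient Haar measure.  Take $B=a^{1/2}$,
  with $a$ given by (F4) for the group $S/H$.  The inner integral is
  then $1-\frac12\|B(t\,\cdot)-B\|_{2}^{2}$, which is within
  $\frac12\|a(t\,\cdot)-a\|_{1}$ of $1$.  Hence there is a sequence
  $(b_{j})$ such that $Q(\phi_{b_{j}})\to(\phi\mid\phi)_{x}$ for every
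  $\phi$.  Applying \eqref{eq:Q} to $\phi_{b_{j}}$ and passing to the
  limit gives $\|L_{x}(f)\|\le M$.
\end{proof}

\section{Openness}
\label{sec:open}

For invariant sets, Proposition~\ref{prop-cts} has a converse.

\begin{prop}\label{prop-open}
  If $A\subset\stabg$ is $G$-invariant and \eqref{eq:weak} holds, then
  $x\in\overline A$.
\end{prop}

The proof takes two lemmas, for which we write $L_{x}(f)$ as an
integral operator.  Let $x=(u,\pi)$ and $S=G(u)$.  The right action of
$S$ on $G_{u}$ is proper and preserves $\lambda_{u}$.  Hence there is
a Radon measure $m$ on $G_{u}/S$ satisfying Weil's formula
\cite[Chapter~VII, \S2, Proposition~4]{Bou04}:
\[
  \int\phi\,d\lambda_{u}=\int_{G_{u}/S}\int_{S}\phi(\gamma t)\,dt
  \,dm(\gamma S)\quad\text{for $\phi\in\cc(G_{u})$.}
\]
For $\gamma,\eta\in G_{u}$, put
\[
  \hat\phi(\gamma)=\int_{S}\phi(\gamma t)\pi(t)\,dt,\qquad
  k_{f}(\gamma,\eta)=\int_{S}f(\gamma t\eta^{-1})\pi(t)\,dt.
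\]
Replacing $\gamma$ by $\gamma t$ multiplies both functions by
$\overline{\pi(t)}$, and
$k_{f^{*}}(\gamma,\eta)=\overline{k_{f}(\eta,\gamma)}$.  Weil's
formula gives $(\phi\mid\phi)_{x}=\int|\hat\phi|^{2}\,dm$ and
\begin{gather}
  (L_{x}(f)\phi\mid\psi)_{x}=\iint k_{f}(\gamma,\eta)\hat\phi(\eta)
  \overline{\hat\psi(\gamma)}\,dm(\eta S)\,dm(\gamma S),
  \label{eq:kernel}\\
  \int|k_{f}(\gamma,\eta)|\,dm(\eta S)
  \le\int|f(\gamma\eta^{-1})|\,d\lambda_{u}(\eta)
  =\int|f|\,d\lambda^{r(\gamma)}.\label{eq:row}
\end{gather}

We call $h\in\cc(\go)$ a \emph{cut-off} if $0\le h\le1$, and we write
$hfh$ for the function
$\zeta\mapsto h(r(\zeta))f(\zeta)h(s(\zeta))$.  Its kernel is
$h(r(\gamma))k_{f}(\gamma,\eta)h(r(\eta))$.  Finally, for $t\in G'$
and $z\in\C$ we define
\[
  D_{f}(t,z)=\int\bigl|f(t^{-1}\zeta)-zf(\zeta)\bigr|
  \,d\lambda^{r(t)}(\zeta).
\]
The function $D_{f}$ is continuous on $G'\times\C$.  Indeed, for
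$(t,z)$ in a compact set $Y$, the integrand extends to an element of
$\cc(Y\times G)$.  Approximating this by sums of elementary tensors
reduces the claim to the continuity of the Haar system.

\begin{lemma}\label{lem-schur}
  Let $f=f^{*}\in\cc(G)$ and let $h$ be a cut-off.  If
  $\|L_{x}(hfh)\|>1$, then there is a $(w,\rho)\in G\cdot x$ such that
  $h(w)>0$ and
  \[
    |\rho(t)-z|\le D_{f}(t,z)\quad\text{for all $t\in G(w)$ and $z\in\C$.}
  \]
\end{lemma}

\begin{proof}
  Since $|k_{hfh}|$ is symmetric, the Cauchy--Schwarz inequality
  applied to \eqref{eq:kernel} gives the Schur bound
  \[
    \|L_{x}(hfh)\|\le\sup_{\gamma\in G_{u}}
    \int|k_{hfh}(\gamma,\eta)|\,dm(\eta S).
  \]
  So there is a $\gamma\in G_{u}$ with $h(r(\gamma))>0$ and
  $\int|k_{f}(\gamma,\eta)|\,dm(\eta S)>1$.  Let
  $(w,\rho)=\gamma\cdot x$.  Given $t\in G(w)$ and $z\in\C$, choose
  $F\in\cc(G)$ with $F(\zeta)=f(t^{-1}\zeta)-zf(\zeta)$ on $G^{w}$.
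  As $t^{-1}\gamma=\gamma(\gamma^{-1}t\gamma)^{-1}$, we have
  \[
    k_{F}(\gamma,\eta)=k_{f}(t^{-1}\gamma,\eta)-zk_{f}(\gamma,\eta)
    =(\rho(t)-z)\,k_{f}(\gamma,\eta).
  \]
  Now apply \eqref{eq:row} to $F$.
\end{proof}

\begin{lemma}\label{lem-average}
  Let $x=(u,\pi)\in\stabg$, let $K\subset G(u)$ be compact, and let
  $\eps>0$.  There are a compact set $E\subset G_{u}$ and an
  $f=f^{*}\in\cc(G)$ such that
  \begin{enumerate}
  \item $\|L_{x}(hfh)\|>1$ for every cut-off $h$ equal to $1$ on
    $r(E)$, and
  \item $D_{f}(\gamma t\gamma^{-1},\pi(t))<\eps$ for all $\gamma\in E$
    and $t\in K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take $\phi\in\cc(G_{u})$ with $(\phi\mid\phi)_{x}=1$.  Since $L_{x}$
  is nondegenerate, there is a $g=g^{*}\in\cc(G)$ with
  $|(L_{x}(g)\phi\mid\phi)_{x}|>1$.  Put $E=\supp\phi$, $C=r(E)$ and
  $M=\sup_{w}\int|g|\,d\lambda^{w}$.  Let $a\in\cc(S)$ be a symmetric
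  function given by (F4) for $K$ and $\delta=\eps/M$.  Define $g_{a}$
  on $G_{u}G_{u}^{-1}$ by
  \[
    g_{a}(\gamma\eta^{-1})=\int_{S}g(\gamma t'\eta^{-1})\pi(t')a(t')\,dt'
    \qquad(\gamma,\eta\in G_{u}).
  \]
  The product $\gamma\eta^{-1}$ determines the pair $(\gamma,\eta)$ up
  to the diagonal action of $S$.  Since $S$ is abelian, $g_{a}$ is
  well defined.  Since $a$ is symmetric, $g_{a}^{*}=g_{a}$.

  The map $(\gamma,\eta)\mapsto\gamma\eta^{-1}$ from $E\times G_{u}$
  onto $r^{-1}(C)$ is proper because $E$ is compact.  It is therefore
  a quotient map, and $g_{a}$ is continuous on $r^{-1}(C)$.  Moreover,
  on $r^{-1}(C)$ it vanishes off the compact set
  $E(\supp a)E^{-1}(\supp g)$.  By symmetry, $g_{a}$ is continuous and
  compactly supported on the closed set $r^{-1}(C)\cup s^{-1}(C)$.
  Use the Tietze theorem to extend it from this set to some
  $f\in\cc(G)$.  Replacing $f$ by $(f+f^{*})/2$, we may assume that
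  $f=f^{*}$.

  (a) Let $\gamma,\eta\in G_{u}$ with $r(\gamma)\in C$.  Since
  $\int a=1$,
  \[
    k_{f}(\gamma,\eta)=\int_{S}\int_{S}g(\gamma tt'\eta^{-1})\pi(tt')
    a(t')\,dt\,dt'=k_{g}(\gamma,\eta).
  \]
  Now $\hat\phi$ vanishes off $G_{u}\cap r^{-1}(C)$, and $h=1$ on $C$.
  Thus \eqref{eq:kernel} gives
  $(L_{x}(hfh)\phi\mid\phi)_{x}=(L_{x}(g)\phi\mid\phi)_{x}$, which
  proves (a).

  (b) For $\gamma\in E$, $t\in K$ and $\eta\in G_{u}$, a change of
  variable gives
  \[
    f(\gamma t^{-1}\eta^{-1})=\pi(t)\int_{S}g(\gamma t'\eta^{-1})\pi(t')
    a(tt')\,dt'.
  \]
  Substituting $\zeta=\gamma\eta^{-1}$ in the definition of $D_{f}$,
  we obtain
  \begin{align*}
    D_{f}(\gamma t\gamma^{-1},\pi(t))
    &=\int\bigl|f(\gamma t^{-1}\eta^{-1})-\pi(t)f(\gamma\eta^{-1})\bigr|
      \,d\lambda_{u}(\eta)\\
    &\le\int_{S}|a(tt')-a(t')|\int|g(\gamma t'\eta^{-1})|
      \,d\lambda_{u}(\eta)\,dt'\\
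    &\le M\|a(t\,\cdot)-a\|_{1}<\eps.\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-open}]
  Let $N(U,K,\eps)$ be a neighborhood of $x=(u,\pi)$ as in
  Lemma~\ref{lem-base}.  We must show that it meets $A$.  Apply
  Lemma~\ref{lem-average} to $K\cap G(u)$ and $\eps$ to get $E$ and
  $f$.  Let $W$ be the set of $\gamma\in s^{-1}(U)$ such that
  \[
    D_{f}(\gamma t\gamma^{-1},\tilde\pi(t))<\eps
    \quad\text{for all $t\in K\cap G(s(\gamma))$.}
  \]
  The pairs $(\gamma,t)$ with $t\in G(s(\gamma))$ that violate this
  inequality form a closed subset of $G\times K$.  Its projection to
  $G$ is closed because $K$ is compact, so $W$ is open.  By
  Lemma~\ref{lem-average}(b), $E\subset W$.  Since $r(W)$ is open,
  there is a cut-off $h$ that equals $1$ on $r(E)$ and is supported in
  $r(W)$.

  By Lemma~\ref{lem-average}(a) and \eqref{eq:weak}, we have
  $\|L_{y}(hfh)\|>1$ for some $y\in A$.  Let $(w,\rho)\in G\cdot y$ be
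  given by Lemma~\ref{lem-schur}.  Since $h(w)>0$, we can write
  $(w,\rho)=\gamma\cdot(v,\sigma)$ with $\gamma\in W$.  Then
  $(v,\sigma)\in A$ by invariance, and $v\in U$.  For
  $t\in K\cap G(v)$ we have
  \[
    |\sigma(t)-\tilde\pi(t)|=|\rho(\gamma t\gamma^{-1})-\tilde\pi(t)|
    \le D_{f}(\gamma t\gamma^{-1},\tilde\pi(t))<\eps.
  \]
  Hence $(v,\sigma)\in A\cap N(U,K,\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  By Propositions~\ref{prop-cts} and~\ref{prop-open}, $\kappa$ is
  continuous and
  \begin{equation}\label{eq:closure}
    \overline A=\kappa^{-1}\bigl(\overline{\kappa(A)}\bigr)
    \quad\text{for every invariant $A\subset\stabg$.}
  \end{equation}
  In particular, closures of invariant sets are invariant.  Let $N$ be
  open in $\stabg$, and let $A$ be the complement of $G\cdot N$.  Then
  $\overline A$ is invariant and misses $N$, so $\overline A=A$.  By
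  \eqref{eq:closure}, $\kappa(N)=\kappa(G\cdot N)$ is the complement
  of $\overline{\kappa(A)}$ in the range of $\kappa$.  Thus $\kappa$
  is open onto its range.

  Since $\primcsg$ is $T_{0}$, applying \eqref{eq:closure} to orbits
  shows that $\kappa(x)=\kappa(y)$ if and only if
  $\overline{G\cdot x}=\overline{G\cdot y}$.  As orbit closures are
  invariant, this holds exactly when $x$ and $y$ have the same image
  in $\stabggt$.  So $\kappa$ induces a continuous open bijection of
  $\stabggt$ onto its range.  The last assertion is (F1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
  By (F2), $G$ is amenable and $\cs(G)$ is GCR.  Hence taking kernels
  identifies $\cs(G)^{\wedge}$ with $\primcsg$
  \cite[Theorem~6.1.5]{Ped79}.  By Theorem~\ref{thm-main}, it suffices
  to show that points $(u,\pi)$ and $(v,\sigma)$ with the same orbit
  closure lie in the same orbit.

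  The natural map $\stabg\to\gugo$ is continuous and its target is
  $T_{0}$, so $[u]=[v]$.  We may therefore assume that $v=u$.  Choose
  $\gamma_{n}\in G_{u}$ with $\gamma_{n}\cdot(u,\pi)\to(u,\sigma)$.
  Since $G(u)$ is abelian, $\gamma_{n}\cdot(u,\pi)$ depends only on
  $r(\gamma_{n})$.  As $r:G_{u}\to[u]$ is open, we may pass to a
  subsequence and assume that $\gamma_{n}\to u$.  For $t\in G(u)$ we
  then have $\gamma_{n}t\gamma_{n}^{-1}\to t$, and \eqref{eq:conv}
  gives
  \[
    \pi(t)=(\gamma_{n}\cdot\pi)(\gamma_{n}t\gamma_{n}^{-1})\to\sigma(t).
  \]
  Thus $\pi=\sigma$.
\end{proof}

\section{Jump Discontinuities and Generalized Proper Groupoids}
\label{sec:special}

Give the space of closed subgroups of $G$ the Fell topology.  In the
terminology of \cite{vWW22}, the isotropy is \emph{continuous except
  for jump discontinuities} if there is a continuous,
conjugation-equivariant choice of closed subgroups
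$\mathbb H(u)\subset G(u)$ such that $\set{u:\mathbb H(u)\ne G(u)}$ is
discrete.  The groupoid is \emph{proper modulo its isotropy} if
$\gugo$ is Hausdorff and the orbit equivalence relation, as a subspace
of $\go\times\go$, acts continuously on the space of closed subgroups.

\begin{cor}[{\cite[Theorems~7.3 and~9.8]{vWW22}}]
  Let $G$ satisfy our standing assumptions.
  \begin{enumerate}
  \item Suppose that the isotropy is continuous except for jump
    discontinuities.  If $G$ is amenable, then $\kappa$ is an open
    surjection and induces a homeomorphism of $\stabggt$ onto
    $\primcsg$.  If $\gugo$ is $T_{0}$, then $G$ is amenable, $\cs(G)$
    is GCR, and induction gives a homeomorphism of $\stabgg$ onto
    $\cs(G)^{\wedge}$.
  \item If $G$ is proper modulo its isotropy, then induction gives a
    homeomorphism of $\stabgg$ onto $\cs(G)^{\wedge}$.
  \end{enumerate}
\end{cor}

\begin{proof}
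  Part (a) is a special case of Theorem~\ref{thm-main} and
  Corollary~\ref{cor-main}.  In part (b), $\gugo$ is Hausdorff and
  hence $T_{0}$, so Corollary~\ref{cor-main} applies.
\end{proof}

\begin{remark}
  Theorem~\ref{thm-main} also applies to the action groupoid of any
  second countable transformation group $(\mathcal G,X)$ with
  $\mathcal G$ amenable and all stabilizers abelian.  It therefore
  describes the topology of $\Prim(C_{0}(X)\rtimes\mathcal G)$ without
  the assumption, made in \cite{Wil81}, that the stabilizers lie in a
  common abelian subgroup.
\end{remark}

\end{document}
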